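\documentclass[secnumarabic,nobibnotes,aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\title{Classification of Hidden Symmetries in Bogoslovsky--Finsler Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In deformed very special relativity the broken Lorentz generators return as conserved charges with a simple pole in the momenta. We determine locally all four-dimensional metrics and preferred null vector fields for which a broken isometry returns in this way for every value of the deformation parameter. There are three families, and unless the metric is conformally flat it must admit a covariantly constant null vector. We also obtain obstructions to rational charges of arbitrary degree. When the null vector is covariantly constant, a canonical transformation restores all Killing and conformal Killing tensors with their undeformed algebra. In flat space this gives the Poincar\'e algebra without noncommutative coordinates.
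\end{abstract}
\maketitle

\section{Introduction}

A preferred null direction is one of the mildest ways of violating Lorentz invariance. It underlies the very special relativity of Cohen and Glashow \cite{Cohen}, whose group $ISIM(2)$ was deformed to $DISIM_b(2)$ by Gibbons, Gomis and Pope \cite{GiGoPo}. The deformed group preserves Bogoslovsky's line element \cite{Bogo}
\begin{equation}\label{line}
 ds^2=g_{\mu\nu}dx^\mu dx^\nu\left[\frac{(\ell_\mu dx^\mu)^2}{-g_{\mu\nu}dx^\mu dx^\nu}\right]^b ,
\end{equation}
with $g$ equal to the flat metric $g_0=2\,du\,dv+dx_idx^i$ and $\ell=\partial_v$. The bound quoted in \cite{GiGoPo} is $|b|<10^{-26}$. Expression \eqref{line} makes sense for any Lorentzian metric $g$ and any null vector field $\ell$, and it is used in this generality in Finsler gravity \cite{Fuster,Heefer}.

Three Lorentz generators of $g_0$ fail to preserve \eqref{line}. Dimakis \cite{Dim1} found that they survive as hidden symmetries, with charges
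\begin{equation}\label{known}
 I_{uv}=vp_v-up_u+\frac{b}{1+b}\,u\,\frac{p^2}{p_v},\qquad
 I_{ui}=vp_i-x_ip_u+\frac{b}{1+b}\,x_i\,\frac{p^2}{p_v}.
\end{equation}
He related these to the Poincar\'e charges by a noncanonical transformation, which leads to noncommutative coordinates, and asked whether the effect is generic. He later treated the conformal vectors of flat space and argued that the mechanism should extend to other systems \cite{Dim2}. In \cite{Dim3} he formulated geometric conditions for such distortions of conformal vectors and constructed them for pp-waves, extending \cite{ppwaves}. In the flat and pp-wave cases $\ell$ is covariantly constant, so that \eqref{line} has the same geodesics as $g$ \cite{Rox,Elbistan}. To our knowledge, the pairs $(g,\ell)$ for which the effect occurs have not been determined.

We solve this problem for charges of the type \eqref{known}, assuming no field equations for $g$ and nothing about $\ell$ except that it is null. The effect turns out to be exceptional. For instance, it never occurs on the Schwarzschild, Kerr or (anti-)de Sitter metrics. It does occur in a family, depending on arbitrary functions, in which the geodesics differ from those of $g$ and the line element generically has no continuous isometry. Section~\ref{sec2} gives two obstructions valid for rational charges of any degree, followed by the list of solutions. Section~\ref{sec3} proves that the list is complete. Section~\ref{sec4} replaces the noncanonical transformation of \cite{Dim1} by a canonical one, which also applies to curved metrics and to the free scalar field.

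All considerations are local, all fields are smooth, and $0<|b|<1$. The signature is $(-+++)$, indices are moved with $g$, and $i,j=1,2$. We write $p^2=p_\mu p^\mu$, $\xi\cdot p=\xi^\mu p_\mu$ and $2\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. Whenever we distinguish cases according to whether a quantity vanishes, we pass to an open set on which it vanishes identically or nowhere. The union of such sets is dense.

\section{The hidden symmetries}\label{sec2}

The Legendre transformation is algebraic at each point, so the dispersion relation of \cite{GiGoPo,Dim1} holds for any pair $(g,\ell)$. With
\begin{equation}
 H=\tfrac12p^2,\qquad J=\ell\cdot p>0,\qquad k=\frac{2b}{1+b},
\end{equation}
the motion of a particle of mass $m$ is generated by the constraint
\begin{equation}\label{con}
 \mathcal C=H+\kappa J^k=0,\qquad \kappa=\tfrac12m^2(1-b^2)\,[m(1-b)]^{-k}.
\end{equation}
Note that $k\neq0,1$. On the mass shell $\kappa J^k=-H$. Hence a function $I$, rational in the momenta, is conserved for all masses if and only if
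\begin{equation}\label{cons}
 J\{I,H\}=kH\{I,J\}.
\end{equation}
For a Killing vector $\xi$ of $g$ we set
\begin{equation}
 Y=[\xi,\ell],\qquad \theta=g(\ell,\cdot),\qquad \eta=g(Y,\cdot)=\Lie_\xi\theta .
\end{equation}
Since $\ell$ is null, $\eta(\ell)=0$. We also have $\{\xi\cdot p,J\}=-Y\cdot p$ and $\{J,H\}=\frac12(\Lie_\ell g)(p,p)$. Thus $\xi\cdot p$ is conserved exactly when $Y=0$, and we call $\xi$ \emph{broken} where $Y\neq0$.

\subsection{Rational charges of arbitrary degree}

For Riemannian geodesics, the denominator of a rational integral is known to obey a generalized Killing equation \cite{Aoki,Kruglikov}. In the same spirit, a pole at $J=0$ constrains $\ell$.

\begin{proposition}\label{p1}
Let $I=G/J^N$ satisfy \eqref{cons}, where $N\geq1$ and $G$ is a ratio of polynomials in the momenta of degree at most $d$, neither divisible by $J$. If $b$ is irrational, or if $d<(1+b)/|b|$, then $\ell$ is geodesic and shear-free.
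\end{proposition}

\begin{proof}
Equation \eqref{cons} reads $J\{G,H\}-NG\{J,H\}=kH\{G,J\}$. The derivation $\{\cdot,J\}$ is tangent to $J=0$, and there
\[
 N\,\frac{\{H,J\}}{H}=k\,\frac{\{G,J\}}{G}.
\]
On $J=0$ the form $H$ is a sum of two independent squares, hence irreducible over the reals. Write the restriction of $G$ as $H^jP_1/P_2$, with $P_1,P_2$ prime to $H$ and $|j|\leq d/2$. Then
\[
 (N-kj)\frac{\{H,J\}}{H}=k\frac{\{P_1,J\}}{P_1}-k\frac{\{P_2,J\}}{P_2}.
\]
Either hypothesis gives $N\neq kj$, so $H$ divides $\{H,J\}$ on $J=0$. This says that $\Lie_\ell g$ is proportional to $g$ on $\ell^\perp$, which is the condition for $\ell$ to be geodesic and shear-free.
\end{proof}

A geodesic shear-free null vector is a principal null direction of the Weyl tensor, and a nonzero Weyl tensor has at most four such directions \cite{Exact}. The flow of a Killing vector must therefore preserve each of them. We will use this twice, in the following form:
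\begin{itemize}
\item[(W)] If $\ell$ is geodesic and shear-free and $Y$ is not parallel to $\ell$, then $g$ is conformally flat.
\end{itemize}

\begin{proposition}\label{p2}
Suppose that $Y$ is not parallel to $\ell$, and that $\xi\cdot p+kI_1$ satisfies \eqref{cons} to first order in $k$ for some $I_1$ rational in the momenta. Then $g$ is conformally flat.
\end{proposition}

\begin{proof}
At first order $J\{I_1,H\}=-H\,Y\cdot p$. The right side does not vanish identically on $J=0$, so $I_1=G/J^N$ with $N\geq1$ and $G$ prime to $J$. The left side is $J^{1-N}\{G,H\}-NG\{J,H\}J^{-N}$, and its pole of order $N$ must cancel. Thus $\{J,H\}=0$ on $J=0$, i.e.\ $\Lie_\ell g=0$ on $\ell^\perp$, and (W) applies.
\end{proof}

So when the Weyl tensor is nonzero, an isometry that changes the preferred direction cannot be repaired by any rational correction, whatever its degree or denominator.

\subsection{Charges with a simple pole}

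A quadratic form in the momenta divided by $J$, which agrees with $\xi\cdot p$ on the light cone $H=0$, is necessarily
\begin{equation}\label{ansatz}
 I=\xi\cdot p+\sigma(x)\,\frac HJ .
\end{equation}
The charges \eqref{known} correspond to $\sigma=ku$ and $\sigma=kx_i$. We say that a broken $\xi$ is \emph{restored} at a given $b$ if \eqref{ansatz} is conserved for some $\sigma$, which may depend on $b$ in any way. As in \cite{Dim1}, the pair $(g,\ell)$ is held fixed while $b$ varies. At a single $b$ the line element does not determine $g$, being invariant under $g\to\Omega g$, $\ell^\mu\to\Omega^{-1/k}\ell^\mu$ (cf.\ \cite{Bogo2}).

\begin{theorem}
Let $g$ be a four-dimensional Lorentzian metric, $\ell$ a nowhere vanishing null vector field, and $\xi$ a broken Killing vector which is restored for three distinct values of $b$. Then, near each point of an open dense set, one of the following holds.
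\begin{itemize}
\item[(F1)] $\ell=f(u)\nabla u$ with $\nabla u$ covariantly constant and $f>0$. Either $f$ is constant or $\xi(u)$ is a function of $u$.
\item[(F2)] $g$ is flat. In Cartesian coordinates $\ell=n(u)$, where $n(u)$ is a curve of null vectors and $u(x)$ is defined by $n(u)\cdot x=h(u)$. The vector $\xi=\Lambda x+a$, with $\Lambda\in\mathfrak{so}(3,1)$, satisfies
\begin{equation}\label{F2}
 \Lambda n=\omega n',\qquad n\cdot a-\omega h'=\beta
\end{equation}
for a function $\omega(u)$ and a constant $\beta$.
\item[(F3)] $g=R^2g_0/(x_ix^i)$ with $R$ constant, which is locally $AdS_3\times\mathbb R$, and $\theta=e(u)du$ with $e>0$. Moreover $\xi(u)=a_0x_ix^i+\chi(u)$, where $a_0\neq0$ and $e\chi$ are constants.
\end{itemize}
Conversely, in each family $\xi$ is restored for every $b$, with
\begin{subequations}\label{sigmas}
\begin{align}
 \sigma&=-kf^{1-k}\int f^{k-1}\,d\big(f\,\xi(u)\big) &&\text{in (F1)},\\
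 \sigma&=\frac{k\beta}{1-k} &&\text{in (F2)},\\
 \sigma&=a_0\big(f^{1-k}-f\big),\quad f=e\,x_ix^i, &&\text{in (F3)}.
\end{align}
\end{subequations}
\end{theorem}

We check the converse here. Substitution of \eqref{ansatz} in \eqref{cons} gives
\[
 (1-k)\sigma\{J,H\}+k\,\ell(\sigma)H=J\big(\{\sigma,H\}+kY\cdot p\big),
\]
that is,
\begin{equation}\label{master}
 (1-k)\,\sigma\,\Lie_\ell g+k\,\ell(\sigma)\,g=2\theta\odot(d\sigma+k\eta).
\end{equation}
This is satisfied whenever there is a one-form $\lambda$ with
\begin{gather}
 \Lie_\ell g=2\theta\odot\lambda,\qquad\lambda(\ell)=0,\label{kundt}\\
 d\sigma+k\eta=(1-k)\sigma\lambda,\label{sig}
\end{gather}
because these relations imply $\ell(\sigma)=0$.

In (F1) and (F3) the vector $\ell/f$ is Killing, so $\lambda=d\ln f$. The form $\theta$ is closed, so $\eta=d(\theta(\xi))$. This is $d(f\xi(u))$ in (F1) and $a_0df$ in (F3), and \eqref{sigmas} solves \eqref{sig}.

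For any family of null hyperplanes as in (F2), put $r=n'\cdot x-h'$. Then $\theta=n\cdot dx=-r\,du$, and
\begin{equation}\label{flat}
 \lambda=-\frac{n'\cdot dx}{r},\qquad Y=-\frac{n\cdot\xi}{r}\,n'-\Lambda n .
\end{equation}
Conditions \eqref{F2} give $n\cdot\xi=\beta-\omega r$, hence $\eta=\beta\lambda$. The constant $\sigma$ of \eqref{sigmas} then solves \eqref{sig}.

The simplest members of (F2) have $\ell=(1,\mathbf n(u))$ and $\xi=\partial_t$, with the unit vector $\mathbf n(u)$ and the function $h(u)$ arbitrary. The preferred direction now changes with time and the energy is not conserved, but
\begin{equation}\label{energy}
 I=p_t-\frac{b}{1-b}\,\frac{p^2}{\ell\cdot p}
\end{equation}
is. The trajectories are not straight. Indeed, \eqref{con} gives $\ddot x=k\kappa J^{k-1}\dot u\,n'$ modulo $n$, with $\dot u=-J/r$, so the acceleration is nonzero and orthogonal to $n$, whereas $n\cdot\dot x=J\neq0$. Furthermore, by \eqref{cons} a charge linear in the momenta must come from a conformal vector preserving the direction of $\ell$. Such a vector permutes the hyperplanes, and a generic family of hyperplanes admits none. The charge \eqref{energy} then exists in the absence of any linear integral.

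\section{The admissible space-times}\label{sec3}

We now prove that the three families exhaust the solutions of \eqref{master}.

\subsection{Integrability conditions}

If $\sigma$ vanished on an open set, \eqref{master} would give $\eta=0$. We may therefore assume $\sigma\neq0$ for all three values of $b$. Then $\Lie_\ell g=2\theta\odot\lambda+\psi g$ for some $\lambda$ and $\psi$. These are unique, since $\theta\odot\lambda$ has rank at most two, and so they do not depend on $b$. Equation \eqref{master} splits into \eqref{sig} and
\[
 (1-k)\sigma\psi+k\,\ell(\sigma)=0 .
\]
Contracting \eqref{sig} with $\ell$ turns the latter into $\psi+k\lambda(\ell)=0$. As this holds for more than one $k$, both terms vanish. Hence \eqref{kundt} and \eqref{sig} are necessary as well as sufficient. In particular $\ell$ is geodesic and shear-free, and $\Lie_\ell\theta=0$. Applying $\Lie_\xi$ to \eqref{kundt} we also find
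\begin{equation}\label{LY}
 \Lie_Yg=2\eta\odot\lambda+2\theta\odot\Lie_\xi\lambda .
\end{equation}

The exterior derivative of \eqref{sig} is
\begin{equation}\label{integ}
 \sigma\,d\lambda=k\left(\eta\wedge\lambda+\frac{d\eta}{1-k}\right).
\end{equation}
If $d\lambda=0$, the two terms on the right vanish separately. If $d\lambda\neq0$, a nonzero component of \eqref{integ} gives $\sigma=k[\alpha+\beta/(1-k)]$, with functions $\alpha,\beta$ independent of $k$. Equation \eqref{sig} becomes
\[
 d\beta+(1-k)(d\alpha+\eta-\beta\lambda)-(1-k)^2\alpha\lambda=0 .
\]
This polynomial of degree two in $k$ has three roots, so $d\beta=0$, $\alpha=0$ and $\eta=\beta\lambda$. We are left with two possibilities:
\begin{itemize}
\item[(i)] $d\lambda=0$, $d\eta=0$ and $\eta\wedge\lambda=0$;
\item[(ii)] $d\lambda\neq0$ and $\eta=\beta\lambda$, with $\beta$ a nonzero constant.
\end{itemize}
If $\ell=f(u)\nabla u$ with $\nabla u$ covariantly constant, we are in case (i), and $\eta\wedge\lambda=0$ reads $f'\,d(\xi(u))\wedge du=0$. This is the condition on $\xi$ stated in (F1). To arrive at (F1) it is therefore enough to establish this form of $\ell$.

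\subsection{Isometries that preserve the null direction}

Let $Y=c\,\ell$ with $c\neq0$. Then $\Lie_Yg=c\,\Lie_\ell g+2\theta\odot dc$, and \eqref{LY} reduces to
\begin{equation}\label{dc}
 \Lie_\xi\lambda=dc .
\end{equation}
Also $\Lie_\xi\theta=c\theta$. Hence, for any function $w$ with $0\neq dw\propto\theta$, the derivative $\xi(w)$ is a function of $w$.

In case (ii) we have $\lambda=c\theta/\beta$, and \eqref{dc} reads $(\xi(c)+c^2)\theta=\beta\,dc$. Thus $c$ is not constant, $dc\propto\theta$, and $\xi(c)$ is a function of $c$. But then $\lambda=c\,dc/(\xi(c)+c^2)$ is closed, a contradiction.

In case (i) write $\eta=c\theta=dw$ and $\lambda=d\ln f$. The condition $\eta\wedge\lambda=0$ gives $f=f(w)$, and then \eqref{dc} gives $c=c(w)$. By \eqref{kundt} the vector $\ell/f$ is Killing. Its one-form $dw/(cf)$ is closed, so it is covariantly constant. This is (F1).

\subsection{Isometries that change the null direction}

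From now on $Y$ is not parallel to $\ell$. Since $Y\in\ell^\perp$, we have $s=g(Y,Y)>0$. By (W) the metric is conformally flat.

\paragraph{The twist vanishes.}
The flow of $\ell$ preserves $\theta$, and by \eqref{kundt} it preserves the metric on the two-dimensional screen $\ell^\perp/\ell$. It therefore preserves the skew map $T$ of the screen defined by $g(TZ,Z')=d\theta(Z,Z')$. Write $T^2=-\tau^2$. For $Z\in\ell^\perp$, equation \eqref{LY} gives $(\Lie_Yg)(\ell,Z)=0$, whence $d\theta(Y,Z)=(\Lie_Y\theta)(Z)=g([Y,\ell],Z)$. Modulo $\ell$ we thus have
\begin{equation}\label{rot}
 [\ell,Y]\equiv-TY,\qquad[\ell,[\ell,Y]]\equiv-\tau^2Y ,
\end{equation}
and in particular $\ell(s)=2g([\ell,Y],Y)=0$.

In case (i), $d\eta=0$ and $\eta(\ell)=0$ imply $\Lie_\ell\eta=0$. On $\ell^\perp$ this says $TY=0$, so $T=0$. In case (ii), \eqref{LY} gives
\[
 Y(s)=(\Lie_Yg)(Y,Y)=2s^2/\beta\neq0 .
\]
Thus $\ell$ annihilates both $s$ and $Y(s)$. It follows that $[\ell,Y](s)=0$, and then that $[\ell,[\ell,Y]](s)=0$. By \eqref{rot}, $\tau=0$.

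In both cases $\theta\wedge d\theta=0$. We may write $\theta=e\,du$ with $\ell(e)=0$, and we call the level sets of $u$ the leaves.

\paragraph{Six-dimensional description.}
A conformally flat metric can be written as $g=dX\cdot dX$, where $X$ maps space-time into the null cone of $\mathbb R^{4,2}$ \cite{PenRin}. Conformal vectors act by $\xi(X)=MX+\zeta X$, with $M\in\mathfrak{so}(4,2)$ constant and $\Lie_\xi g=2\zeta g$. For our Killing vector, $\xi(X)=MX$.

Let $P=\ell(X)$, and let $Z,Z'$ be tangent to a leaf. Then $Z(P)\cdot X=-g(\ell,Z)=0$. Also $Z(P)\cdot Z'(X)=g(\nabla_Z\ell,Z')=0$, since both $\Lie_\ell g$ and $d\theta$ vanish on $\ell^\perp$. The orthogonal complement of $X$ and all the $Z'(X)$ is spanned by $P$ and $X$. So on a leaf $dP=\alpha_1P+\alpha_2X$, with one-forms $\alpha_1,\alpha_2$. A further exterior derivative gives $\alpha_2\wedge dX=0$ modulo $P$ and $X$. Modulo these vectors $dX$ has rank two on the leaf, so $\alpha_2=0$. The direction of $P$ is thus constant on each leaf, and
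\begin{equation}
 \ell=FK,\qquad K(X)=A(u),\qquad A\cdot A=A\cdot X=0,
\end{equation}
for a function $F$, a vector field $K$ and a curve $A(u)$.

Set $r=A'\cdot X$ and $q=\xi(u)$. Differentiating $A\cdot X=0$ gives $A\cdot dX=-r\,du$. Therefore $e=-Fr$, $r\neq0$ and $qr=MA\cdot X$. From $\Lie_\ell g=2\,d(FA)\cdot dX$ and $\eta=\Lie_\xi\theta$ we obtain
\begin{equation}\label{le}
 \lambda=d\ln|e/r^2|+\nu\,du,\qquad\nu=\frac{A''\cdot X}{r},\qquad\eta=\xi(e)\,du+e\,dq .
\end{equation}
Since $Y$ is not parallel to $\ell$, the form $dq$ is nonzero on the leaves. It follows that $A$, $A'$ and $MA$ are linearly independent.

Restrict \eqref{le} to a leaf. Case (i) gives $de\wedge dq=0=d(e/r^2)\wedge dq$, and case (ii) gives
\begin{equation}\label{leaf}
 e\,dq=\beta\,d\ln|e/r^2| .
\end{equation}
In either case $e$ and $r$ are functions of $u$ and $q$ only. Below, a subscript $q$ denotes the derivative at fixed $u$.

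The vector $K$ annihilates $u$, $r$, $q$ and $e$. The commutator $E=[K,\xi]$ satisfies $E(u)=0$ and $E(X)=MA-qA'$. Define
\begin{equation}
 Q(u,q)=(MA-qA')^2,\qquad\gamma(u)=A'\cdot A'=\tfrac12Q_{qq} .
\end{equation}
This is a polynomial of degree at most two in $q$. Since $Y\equiv-FE$ modulo $\ell$, we have $s=F^2Q$, so $Q>0$. Acting with $E$ on $r=A'\cdot X$ and on $qr=MA\cdot X$ gives $E(r)=-Q_q/2$ and $E(q)=Q/r$. The identity $E(r)=r_qE(q)$ then integrates to
\begin{equation}\label{rQ}
 r^2Q=\Phi(u).
\end{equation}
Finally, $K(\xi(e))=E(e)$ and $K(\nu)=A''\cdot A/r=-\gamma/r$, so that \eqref{le} yields
\begin{equation}\label{LK}
 \Lie_K\eta=\frac{e_qQ}{r}\,du,\qquad\Lie_K\lambda=-\frac{\gamma}{r}\,du .
\end{equation}
We shall use that the rays through a leaf fill an open part of the cone $X\cdot X=0$ in $A^\perp$. This cone is an irreducible quadric which spans $A^\perp$.

\paragraph{Case (i).}
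Here $\Lie_K\eta=0$, so $e=e(u)$. From $d\lambda=0$ we get $\nu=\nu(u)$. Hence $A''-\nu A'$ is orthogonal to $A^\perp$, and so proportional to $A$. The plane spanned by $A$ and $A'$ is therefore constant, and it is totally null. After rescaling $A$ and reparametrizing $u$ we may take $A=A_0+uA_1$. Then $X/r$ lies in the flat section $A_1\cdot X=1$, on which $u$ is a null Cartesian coordinate. Thus $g=r^2g_0$. Comparing $s=e^2Q/r^2$ with the norm of $\eta$ in \eqref{le} gives $Q=\partial_iq\,\partial_iq$.

The function $q$ is the $u$-component of a conformal vector of $g_0$. Inspection of the fifteen generators shows that
\[
 q=a_0x_ix^i+(a_i+u\tilde a_i)x^i+\chi(u),
\]
with constants $a_0,a_i,\tilde a_i$ and a polynomial $\chi$ of degree at most two. If $a_0=0$, then \eqref{rQ} gives $r=r(u)$. The vector $\partial_v$ is then covariantly constant, and $\ell=(e/r^2)\partial_v$ belongs to (F1).

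If $a_0\neq0$, we remove $a_i$ and $\tilde a_i$ by the flows of $\partial_i$ and $u\partial_i-x_i\partial_v$, which preserve $g_0$ and $u$. Then \eqref{rQ} gives
\[
 g=\frac{\Phi(u)}{4a_0^2}\,\frac{g_0}{x_ix^i}.
\]
Seven conformal generators are Killing vectors of $g_0/(x_ix^i)$: the rotation, the three vectors
\[
 \partial_u,\qquad 2u\partial_u+x^i\partial_i,\qquad u^2\partial_u+ux^i\partial_i-\tfrac12x_ix^i\partial_v,
\]
and their images under $u\leftrightarrow v$. Four others have $u$-components proportional to $x^i$ or $ux^i$, and are now absent from $\xi$. So $\xi$ is a combination of the seven plus $c^i\partial_i+\tilde c^i(u\partial_i-x_i\partial_v)$. The Killing equation for $g$ becomes
\[
 \frac{\Phi'}{\Phi}\,(a_0x_ix^i+\chi)=\frac{2(c^i+u\tilde c^i)x_i}{x_jx^j}.
\]
The left side is even in $x^i$ and the right side is odd, so $\Phi$ is constant. Now $\lambda=d\ln|e\,x_ix^i|$ and $\eta=d(a_0e\,x_ix^i+e\chi)$, and $\eta\wedge\lambda=0$ forces $e\chi$ to be constant. Reversing the signs of $u$ and $v$ if necessary, $e>0$. This is (F3).

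\paragraph{Case (ii).}
Equations \eqref{leaf}, \eqref{rQ} and \eqref{LK} give
\begin{equation}\label{two}
 e=\beta\left(\frac{e_q}{e}+\frac{Q_q}{Q}\right),\qquad e_qQ=-\beta\gamma .
\end{equation}
Eliminating $e_q$ we find
\[
 0=Q-\frac\beta e\,Q_q+\frac{\beta^2}{e^2}\,\gamma=Q(u,q-\beta/e).
\]
So $q-\beta/e$ is a root $q_1(u)$ of the polynomial $Q$. Inserting $e=\beta/(q-q_1)$ in the second equation of \eqref{two} gives $Q=\gamma(q-q_1)^2$. By \eqref{rQ}, the product $r(q-q_1)$ depends only on $u$. The same is then true of $F=-e/r$ and of the vector
\begin{equation}\label{C}
 C=\frac{MA-q_1A'}{r(q-q_1)},\qquad\text{which obeys}\qquad C\cdot X=1,\quad C\cdot C=C\cdot A=0 .
\end{equation}
Applying $\xi$ to $C\cdot X=1$ and multiplying by $r$, we get on each leaf
\[
 (MA\cdot X)(C'\cdot X)-(A'\cdot X)(MC\cdot X)=0 .
\]
As a quadratic form on $A^\perp$, the left side is therefore a multiple of $X\cdot X$. It vanishes on the three-dimensional space orthogonal to $A$, $A'$ and $MA$. Such a space cannot be totally null in $\mathbb R^{4,2}$, so the multiple is zero. The linear forms $A'\cdot X$ and $MA\cdot X$ are independent on $A^\perp$. Unique factorization then gives $C'\equiv\rho A'$ and $MC\equiv\rho MA$ modulo $A$, for some $\rho(u)$.

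Replace $C$ by $C-\rho A$. This preserves the three relations in \eqref{C} and gives $C'=c_1A$ and $MC=c_2A$. Differentiating the last equation, we obtain $c_1MA=c_2'A+c_2A'$, so $c_1=c_2=0$. Hence $C$ is a constant null vector with $C\cdot X=1$, and $g$ is flat. Since $C\cdot A=0$, the leaves $A\cdot X=0$ are null hyperplanes $n(u)\cdot x=h(u)$. Absorbing $F(u)$ in $n$ and $h$, we have $\ell=n(u)$.

We can now use \eqref{flat}, where $n'\neq0$ because $d\lambda\neq0$. The condition $\eta=\beta\lambda$ reads $\Lambda n=\omega n'$ with $\omega=(\beta-n\cdot\xi)/r$, so $\omega$ depends only on $u$. Since $n\cdot\xi=n\cdot a-\omega\,n'\cdot x$, we arrive at \eqref{F2}. This is (F2), and the theorem is proved. \hfill$\square$

\subsection{Consequences and limits}

An Einstein metric with a covariantly constant null vector is Ricci-flat and is a pp-wave \cite{Exact}, while the metric of (F3) is not Einstein. Hence \emph{the only Einstein metrics on which a broken isometry can be restored for all $b$ are the vacuum pp-waves, flat space included}. No choice of $\ell$ produces the effect on the Schwarzschild, Kerr, de Sitter or anti-de Sitter metric.

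The restriction to four dimensions is needed. On $\mathbb R^{1,1}\times S^3$, let $\ell$ be the sum of $\partial_t$ and a unit Hopf vector, and let $\xi=t\partial_z+z\partial_t$. Then $\lambda=0$ and $\eta=-dz$, so $\sigma=kz$ solves \eqref{sig}, although $\ell$ is twisting.

The restriction to simple poles is needed too. Take $g=x^1g_0$ with $x^1>0$, $\ell=\partial_v$ and $\xi=v\partial_v-u\partial_u$. Here $\lambda=0$ and $\eta=-x^1du$ is not closed, so \eqref{sig} has no solution. However,
\[
 W=\frac{x^1u}{p_v}-\frac{u^2p_1}{2p_v^2}+\frac{u^3H}{6p_v^3}
\]
obeys $\{W,H\}=1$ and $\{W,J\}=0$, so $\xi\cdot p+kHW$ satisfies \eqref{cons}.

\section{Canonical coordinates}\label{sec4}

Family (F1) contains deformed very special relativity and all solutions with nonzero Weyl tensor. For it much more is true. In Brinkmann coordinates $\nabla u=\partial_v$, the metric does not depend on $v$, and
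\[
 H=p_up_v+H_\perp(u,x^i,p_v,p_i),\qquad J=f(u)p_v .
\]
In the Bargmann picture \cite{Duval}, the term $\kappa J^k$ of \eqref{con} is a potential depending only on the time $u$ and the mass $p_v$, so it can be removed by a phase. A related shift of $v$ along plane wave geodesics appears in \cite{Elbistan}. For any $m_0\geq0$ define
\begin{equation}\label{can}
 S(u,p_v)=\frac{m_0^2u}{2p_v}-\kappa p_v^{k-1}\!\int\! f^kdu,\qquad
 V=v+\frac{\partial S}{\partial p_v},\qquad p_U=p_u-\frac{\partial S}{\partial u},
\end{equation}
and leave the other variables unchanged. The mixed derivatives of $S$ cancel in $dp_U\wedge du+dp_v\wedge dV$, so the transformation is canonical. Moreover,
\begin{equation}\label{equiv}
 p_Up_v+H_\perp+\tfrac12m_0^2=H+\kappa J^k=\mathcal C .
\end{equation}
Thus \emph{the Bogoslovsky--Finsler particle is canonically equivalent to the ordinary particle of mass $m_0$ in the metric $g$}. Every integral of the latter, evaluated on $V$ and $p_U$, is an integral of the former, and all Poisson brackets are preserved.

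On the mass shell the fractional powers can be eliminated, giving
\begin{equation}\label{rat}
 V=v-\frac{m_0^2u+(1-k)\,w(u)\,p^2}{2p_v^2},\qquad
 p_U=p_u-\frac{m_0^2+p^2}{2p_v},\qquad w=f^{-k}\!\int\! f^kdu .
\end{equation}
Using \eqref{rat} changes a charge by a multiple of $\mathcal C$. On the mass shell this affects neither its conservation nor its brackets with other conserved charges. Hence every Killing tensor of $g$ gives a charge polynomial in the momenta and in $1/J$. With $m_0=0$ the same holds for every conformal Killing tensor. Together with the theorem, this shows that \emph{on a metric with nonzero Weyl tensor, if a single broken isometry is restored for all $b$, then every conformal Killing tensor yields a rational conserved charge.}

Consider again flat space with $f=1$, and put $I_{vi}=up_i-x_ip_v$ and $I_{12}=x_1p_2-x_2p_1$. The charges \eqref{known} do not obey the Lorentz algebra, since
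\[
 \{I_{u1},I_{u2}\}=\frac{b(1-b)}{(1+b)^2}\,\frac{p^2}{p_v^2}\,I_{12}\neq0 .
\]
Equation \eqref{rat} with $m_0=m$ gives instead
\begin{equation}\label{poin}
 \hat I_u=p_u-\frac{m^2+p^2}{2p_v},\qquad \hat I_{uv}=I_{uv},\qquad
 \hat I_{ui}=I_{ui}-\frac{1}{2p_v^2}\left(m^2+\frac{1-b}{1+b}\,p^2\right)I_{vi}.
\end{equation}
Together with $p_v$, $p_i$, $I_{vi}$ and $I_{12}$, these obey the Poincar\'e algebra on the mass shell under the ordinary Poisson bracket. At $b=0$ they reduce on shell to the usual generators. The noncommutative relations of \cite{Dim1} are therefore not required for a hidden Poincar\'e algebra. For $m_0=0$ the fifteen conformal charges do not contain $m$. Their $\mathfrak{so}(4,2)$ relations hold on every mass shell, and hence identically.

The equivalence extends to the scalar field. With $\hat p=-i\partial_v$, the constraint \eqref{con} gives the equation $[\Box_g-2\kappa(f\hat p)^k]\phi=0$ on modes with $\hat p>0$. Its flat version is the wave equation of \cite{GiGoPo}. The only term of $\Box_g$ containing $\partial_u$ is $2\partial_u\partial_v$, and no coefficient depends on $v$. The unitary operator $\mathcal U=e^{iS(u,\hat p)}$ therefore satisfies $\Box_g\,\mathcal U=\mathcal U(\Box_g-2\hat p\,\partial_uS)$, that is,
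\begin{equation}
 \big[\Box_g-2\kappa(f\hat p)^k\big]\,\mathcal U=\mathcal U\,\big(\Box_g-m_0^2\big).
\end{equation}
Conjugation by $\mathcal U$ carries every symmetry operator of the Klein--Gordon equation on these modes to one of the deformed equation, with the same commutators.

\section{Conclusion}

The return of broken isometries found in \cite{Dim1} is not a generic property of the Bogoslovsky--Finsler particle. In four dimensions, a charge with a simple pole exists for all $b$ only with a covariantly constant null vector, with a family of null hyperplanes in flat space, or on $AdS_3\times\mathbb R$. In the first case the effect is explained by a canonical equivalence with the Lorentzian particle, which preserves the whole algebra of integrals and has a unitary counterpart for the free field. The second case shows that the effect does not require the geodesics to coincide with those of $g$.

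For charges with higher poles, or charges that exist only at isolated values of $b$, we have obtained necessary conditions (Propositions~\ref{p1} and~\ref{p2}) but not a classification. Interacting fields also remain open, since $\mathcal U$ does not respect products of fields.

\end{document}
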